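# One particle and nothing else: endpoint searches for invisible ALPs at Belle II

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an invisible axion-like particle (ALP) coupled to photons, using Belle II events in which a single particle is seen with almost the full beam energy. With the perfect veto assumed in the $e^+e^-+\text{invisible}$ proposal, a photon tag reaches $g_{a\gamma\gamma}=1.6\times10^{-6}\ \text{GeV}^{-1}$ with $50\ \text{ab}^{-1}$. No selection on the $e^+e^-+\text{invisible}$ sample can go below $2.4\times10^{-6}\ \text{GeV}^{-1}$, and the photon tag stays ahead up to $m_a\simeq1$ GeV. With an imperfect veto, a light ALP in monophoton events is degenerate with the photon inefficiency. We propose a single-electron tag that lifts this degeneracy. For an inefficiency of $10^{-5}$ that is not known in advance, it improves the reach from $5\times10^{-4}$ to about $9\times10^{-5}\ \text{GeV}^{-1}$.

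## I. Introduction

Light Dark Matter may communicate with the Standard Model (SM) so weakly that only the most intense colliders can produce it. An ALP that couples to photons and decays invisibly is a simple example. Its monophoton signal at Belle II was studied by Dolan et al. [1].

Acanfora, Franceschini, Mastroddi and Redigolo [2] proposed to use photon fusion with both leptons detected, and later extended the idea to visible decays [3]. To our knowledge, Ref. [2] is still the strongest Belle II projection for an invisible ALP. It assumes that no hard particle is lost inside the acceptance.

De Lima et al. [4, 5] have since examined monophoton searches for dark vectors. They found that photons lost with probability $\epsilon=10^{-6}$–$10^{-5}$ dominate the background at low mass, and noted that the channel of Ref. [2] suffers from them too. They also found no background in an ideal detector at $20\ \text{fb}^{-1}$, and identified $\gamma\nu\bar\nu$ as the eventual limitation at high luminosity.

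In this paper we consider

$$e^+e^-\to\gamma+\text{invisible},\qquad e^+e^-\to e^\pm+\text{invisible}$$

near the endpoint of the energy spectrum. The first final state is standard, and our contribution is its endpoint background and the resulting ALP limit in the detector model of Ref. [2]. The second was proposed long ago for selectrons [6], and a related signature has been studied for dark photons at future colliders [7]. We are not aware of its use for invisible ALPs at Belle II. Our main results are in Table I.

| Veto | $m_a$ | Best possible with earlier channel | This work |
|---|---|---|---|
| perfect | $\to0$ | $2.4\times10^{-6}$ | $1.6\times10^{-6}$ |
| perfect | 0.5 GeV | $2.4\times10^{-6}$ | $1.7\times10^{-6}$ |
| perfect | 1 GeV | $2.4\times10^{-6}$ | $2.2\times10^{-6}$ |
| $\epsilon=10^{-6}$, uncalibrated | $\to0$ | $1.6\times10^{-4}$ | $7\times10^{-5}$ |
| $\epsilon=10^{-5}$, uncalibrated | $\to0$ | $5.1\times10^{-4}$ | $9\times10^{-5}$ |

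**Table I.** Expected 95% C.L. reach on $g_{a\gamma\gamma}$ in GeV$^{-1}$ with $50\ \text{ab}^{-1}$. The third column is Eq. (4) for $e^+e^-+\text{invisible}$ in the first three rows, and Eq. (19) for the monophoton channel in the last two.

Two observations drive these results. First, particles escaping along the beam cannot balance a central particle near the endpoint, so one tag suffices to remove them. Second, $\gamma e\to ae$ has a $t$-channel pole that $\gamma e\to\gamma e$ lacks, which makes the electron tag purer than the photon tag.

Sec. II fixes the model and the statistics. Secs. III and IV compute the signals and backgrounds, and Sec. V derives the reach. Sec. VI discusses its limitations, and App. A contains the two longer calculations. All rates are analytic and at leading order. No simulation is used.

## II. Setup

We take

$$\mathcal L\supset\frac12(\partial a)^2-\frac{m_a^2}{2}a^2-\frac{g}{4}aF_{\mu\nu}\tilde F^{\mu\nu},\tag{1}$$

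with $g\equiv g_{a\gamma\gamma}$ and an invisible branching ratio of one. We write $\hat g=g/(10^{-4}\ \text{GeV}^{-1})$ and $\mu=m_a^2/s$, with $\sqrt s=10.58$ GeV. Energies and angles refer to the center-of-mass frame.

We adopt the acceptance of Ref. [2],

$$\theta_{\min}=22^\circ,\qquad E_{\min}=0.25\ \text{GeV}.\tag{2}$$

A SM particle other than a neutrino is missed only if it lies in one of the two beam cones or is below threshold. We call this a *perfect veto*. An *imperfect veto* also misses each remaining photon with probability $\epsilon$.

Resolutions are Gaussian. The calorimeter formula of Ref. [2] gives a fractional resolution $\sigma_\gamma=1.44\%$ at 5.29 GeV. For the electron tag we use the tracker, whose design resolution $0.1\%\,p_T/\text{GeV}\oplus0.3\%$ [8] gives $\sigma_e=0.5\%$ at $p_T=4$ GeV.

The test statistic of Ref. [2] can be written as

$$\Lambda=2\sum_i\left[S_i-B_i\ln\left(1+S_i/B_i\right)\right],\tag{3}$$

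where $S_i$ and $B_i$ are the expected signal and background counts. The limit is set at $\Lambda=4$.

For any binning and any background, $\Lambda\le2\sum_iS_i$. The light-ALP cross section with both leptons in the acceptance is $70\,\hat g^2$ ab [2], or $3500\,\hat g^2$ events. Every analysis of that sample therefore has a limit

$$g\ \ge\ \sqrt{2/3500}\times10^{-4}\ \text{GeV}^{-1}=2.4\times10^{-6}\ \text{GeV}^{-1}.\tag{4}$$

We compare with Eq. (4) for $\mu<0.01$. This credits the earlier search with full efficiency and zero background.

## III. Signal

An event with one visible particle, the *tag*, is described by the tag's polar angle $\theta$ and its energy $E$. We trade the energy for

$$y=\frac{m_{\rm miss}^2}{s}=1-\frac{2E}{\sqrt s},\tag{5}$$

and denote the measured value by $\hat y$. For a lepton tag, $\theta$ is measured from the beam of the same charge.

### A. Photon tag

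The process $e^+e^-\to\gamma a$ has $\overline{|\mathcal M|^2}=e^2g^2(t^2+u^2)/4s$. It gives a line at $y=\mu$, with [1]

$$\frac{d\sigma}{d\cos\theta}=\frac{\alpha g^2}{64}(1-\mu)^3(1+\cos^2\theta).\tag{6}$$

For $40^\circ<\theta<140^\circ$ this integrates to $813\,(1-\mu)^3\hat g^2$ ab.

We will require $\hat y<0$, which keeps the high-energy side of the smeared line. With $\Phi$ the standard normal distribution function, the yield is

$$S_\gamma=4.07\times10^4\,\hat g^2(1-\mu)^3\,\Phi\!\left(-\frac{\mu}{(1-\mu)\sigma_\gamma}\right).\tag{7}$$

### B. Electron tag

Let the positron stay in its beam cone with a fraction $z$ of its initial energy. It emits a quasi-real photon with flux [9]

$$dn=\frac{\alpha}{2\pi}\,\frac{(1+z^2)L-2z}{1-z}\,dz,\qquad L=\ln\frac{s\,z^2\sin^2(\theta_{\min}/2)}{m_e^2(1-z)^2}.\tag{8}$$

The electron scatters on this photon with momentum transfer $q=-t/s=(1-y)\sin^2(\theta/2)$. Crossing the amplitude above gives

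$$\frac{d\sigma(\gamma e\to ae)}{dq}=\frac{\alpha g^2}{16}\,\frac{1+(1-y-q)^2}{q}.$$

The ALP mass shell fixes $z=(y-\mu)/(y+q)$, so that $dz/(1-z)=dy/(y+q)$ at fixed $q$. Summing over the two tag charges,

$$\frac{d\sigma}{dy\,dq}=\frac{\alpha^2g^2}{16\pi}\,\frac{[1+(1-y-q)^2]\,[(1+z^2)L-2z]}{q\,(y+q)}.\tag{9}$$

We will use the window $40^\circ<\theta<55^\circ$ and $0.012<\hat y<0.020$. There $L\simeq12$ and the photon virtuality is below 5% of $|t|$, so we expect Eq. (9) to hold to about 10%. Events with a soft positron outside the cone add to the signal, and we omit them.

The prefactor in Eq. (9) is $4.125\,\hat g^2$ ab. At $\mu=0$ and $y=0.016$, the remaining factor equals 1461, 684 and 383 at $q=0.115$, $0.162$ and $0.210$. Simpson's rule gives 72 for the $q$ integral, which varies by only a few percent across the window. The cross section is then $2.4\,\hat g^2$ ab, and

$$S_e\simeq120\,\hat g^2.\tag{10}$$

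## IV. Backgrounds

### A. QED$^n$ backgrounds

Consider any final state without neutrinos or lost central photons. A particle in a beam cone has $p_T\le E\sin\theta_{\min}$. A soft particle outside the cones has $p_T\le E\le E\sin\theta_{\min}+(1-\sin\theta_{\min})E_{\min}$. If there are $n_s$ particles of the second kind, the triangle inequality gives

$$p_T^{\rm miss}\le E_{\rm miss}\sin\theta_{\min}+n_s(1-\sin\theta_{\min})E_{\min}.\tag{11}$$

For $n_s=0$ this is the familiar condition of neutrino counting [10]. It implies

$$m_{\rm miss}^2\ge E_{\rm miss}^2\left(1-\sin^2\theta_{\min}\cosh^2\eta_{\rm miss}\right),$$

which extends the minimal missing mass of Ref. [2] to any multiplicity and any missing pseudorapidity $\eta_{\rm miss}$.

With one tag, $p_T^{\rm miss}=(1-y)\sqrt s\sin\theta/2$ and $E_{\rm miss}=(1+y)\sqrt s/2$. For $\sin\theta\ge\sin40^\circ$, Eq. (11) becomes

$$y\ge0.2636-0.0291\,n_s.\tag{12}$$

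Events with $n_s\le5$ therefore lie at least eight standard deviations from either selection, however many particles enter the cones.

Events with $n_s\ge6$ have at least eight final-state particles. The power-counting estimate $\alpha^2(\alpha/\pi)^6/s$ corresponds to about $10^{-6}$ events before logarithms. We neglect such multiple soft emission, as does Ref. [2].

### B. $\tau\tau$ background

If the tag is not a $\tau$ decay product, both $\tau$ leptons belong to the missing system. Then $y\ge4m_\tau^2/s=0.113$, which is also about eight standard deviations away.

If the tag is a decay product, its parent recoils against a system of mass at least $m_\tau$, so $E_\tau\le\sqrt s/2$. With any amount of radiation,

$$y\ge y_\tau=\frac{1-\beta}{2}=0.02905,\qquad\beta=\sqrt{1-4m_\tau^2/s}.\tag{13}$$

These events can enter our selections only through resolution. To count them, define $\delta=(y-y_\tau)/(1-y_\tau)$. Let $n(x)$ be the spectrum of the tag in the $\tau$ rest frame, where $x$ is its energy in units of $m_\tau/2$.

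A single $\tau$ is unpolarized and decays isotropically. At fixed $x$, the variable $1-\delta$ is therefore flat up to $x$, with density $(1+\beta)/2\beta x$. The number of tags per decay within $\delta$ of the endpoint is

$$N(\delta)=\frac{1+\beta}{2\beta}\int_{1-\delta}^1dx\,n(x)\,\frac{x-1+\delta}{x}\simeq\frac{1+\beta}{2\beta}\,c\,(\delta-\zeta)^k.\tag{14}$$

The last form defines the leading behavior above a threshold $\zeta\ge0$. After smearing, a cut $\hat y<y_c$ keeps

$$B_\tau=N_\tau fP\,\frac{1+\beta}{2\beta}\,c\,\sigma^k\,G_k\!\left(\frac1\sigma\left[\zeta+\frac{y_\tau-y_c}{1-y_\tau}\right]\right),\qquad G_k(u)=\int_u^\infty(w-u)^k\,d\Phi(w).\tag{15}$$

Here $N_\tau=7.7\times10^{10}$ is the number of $\tau$ leptons at Born level, and $f$ is the fraction in the angular range. Near the endpoint the tag is collinear with its parent. The factor $P$ is the probability that the other $\tau$ goes unseen.

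For electrons, the Michel spectrum has $n(1)=2\mathcal B_e$ with $\mathcal B_e=0.178$. Thus $c=\mathcal B_e$, $k=2$ and $\zeta=0$. Taking $f=0.103$, $G_2(1.864)=8.5\times10^{-3}$ and simply $P\le1$, we find $B_\tau^e\lesssim310$.

For photons, App. A1 gives $B_\tau^\gamma\lesssim1.5$.

### C. Neutrino background

The cross section for $e^+e^-\to\gamma\nu\bar\nu$ is [10, 11]

$$\frac{d\sigma}{dy\,d\cos\theta}=\frac{\alpha}{2\pi}\,\sigma_\nu\,y\,\frac{(1+y)^2+(1-y)^2\cos^2\theta}{(1-y)\sin^2\theta},\qquad\sigma_\nu=\frac{G_F^2s}{6\pi}\left(\frac34-s_W^2+6s_W^4\right).\tag{16}$$

For $s_W^2=0.2335$ one has $\sigma_\nu=265$ fb. The spectrum vanishes linearly at the endpoint, where the signal of a light ALP sits.

Over $40^\circ<\theta<140^\circ$, the angular fraction in Eq. (16) integrates to 2.51 at $y=0$ and to 2.6 at the typical value $y\simeq\sigma_\gamma$. Using $\int_0^\infty y\,\Phi(-y/\sigma_\gamma)\,dy=\sigma_\gamma^2/4$, the count at $\hat y<0$ is

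$$B_\nu=50\ \text{ab}^{-1}\times\frac{\alpha}{2\pi}\,\sigma_\nu\times2.6\times\frac{\sigma_\gamma^2}{4}=2.1.\tag{17}$$

We use the electron tag only for $\epsilon\ge10^{-6}$. There we neglect direct neutrino production, which in the photon tag is equivalent to an inefficiency of only $3\times10^{-11}$.

### D. Lost photons

With an imperfect veto, $e^+e^-\to\gamma\gamma$ produces single photons at $y=0$ with

$$\frac{d\sigma}{d\cos\theta}=\epsilon\,\frac{2\pi\alpha^2}{s}\,\frac{1+\cos^2\theta}{\sin^2\theta}.$$

For $m_a\to0$ we define the purity $r$ of a sample by

$$\frac{S}{B_{\rm lost}}=r\,\frac{\rho}{\epsilon},\qquad\rho=\frac{g^2s}{128\pi\alpha}=3.8\times10^{-7}\,\hat g^2.\tag{18}$$

By Eq. (6), the photon tag has $r=\sin^2\theta\le1$. A massless ALP thus has exactly the same effect on this sample as the shift $\epsilon\to\epsilon+\rho\sin^2\theta$.

Suppose the inefficiency in each direction is known only to within a fraction $\Delta$. Then no selection on the monophoton line can exclude $\rho<\Delta\epsilon$, and its limit obeys

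$$g\ge5.1\times10^{-4}\ \text{GeV}^{-1}\left(\frac{\Delta\,\epsilon}{10^{-5}}\right)^{1/2}.\tag{19}$$

An uncalibrated veto corresponds to $\Delta=1$.

The electron tag is not subject to $r\le1$. For a positron exactly along the beam, the background is Compton scattering, and $r\simeq4\cot^2(\theta/2)\simeq20$ at small $z$. This overstates the purity, because a wide-angle positron can also hide by radiating most of its energy into the lost photon. App. A2 includes all tree-level diagrams and obtains the values in Table II.

| | $y=0.012$ | $y=0.016$ | $y=0.020$ |
|---|---|---|---|
| $\theta=40^\circ$ | 4.5 | 5.2 | 5.8 |
| $\theta=55^\circ$ | 4.5 | 5.5 | 6.3 |

**Table II.** Lower bounds on the electron-tag purity $r$, at leading order in $z$.

Resolution lowers the central column to about 4.7, and further corrections are of relative order $z\sim0.1$. We adopt $r=4$. Eqs. (10) and (18) then give

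$$B^e_{\rm lost}\simeq790\,(\epsilon/10^{-5}).\tag{20}$$

### E. Further backgrounds

Our detector model, like that of Ref. [2], contains no cosmic rays, beam backgrounds, calorimeter gaps, undetected neutral hadrons or non-Gaussian tails. Assessing them requires a detector simulation. We also neglect charm and bottom pairs, which have higher thresholds in $y$ than $\tau$ pairs and much softer decay spectra.

## V. Event selection and Sensitivity

We require exactly one visible particle, satisfying

$$\begin{aligned}\gamma:&\quad40^\circ<\theta<140^\circ,&&\hat y<0,\\ e^\pm:&\quad40^\circ<\theta<55^\circ,&&0.012<\hat y<0.020.\end{aligned}\tag{21}$$

**Perfect veto.** The photon sample has $B=B_\nu+B_\tau^\gamma\lesssim3.6$. Eq. (3) then gives $\Lambda=4$ at $S=5.2$, and Eq. (7) yields

$$g=1.6\times10^{-6}\ \text{GeV}^{-1}\times\left[2(1-\mu)^3\,\Phi\!\left(-\frac{\mu}{(1-\mu)\sigma_\gamma}\right)\right]^{-1/2}.\tag{22}$$

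This result uses the acceptance, resolution, luminosity and statistic of Ref. [2]. It lies below Eq. (4) for $m_a\le1$ GeV. For a light ALP it probes a $g^2$ smaller by a factor of 2.2, and it already matches Eq. (4) with $16\ \text{ab}^{-1}$.

The result depends weakly on the $\tau$ background. Setting $B_\tau^\gamma=0$ gives $1.5\times10^{-6}\ \text{GeV}^{-1}$. Never detecting the second $\tau$, so that $P=1$, gives $1.7\times10^{-6}\ \text{GeV}^{-1}$.

Our sample is disjoint from that of Ref. [2], so the two statistics add. The combined light-ALP limit lies between $1.4$ and $1.6\times10^{-6}\ \text{GeV}^{-1}$, depending on how close that search comes to Eq. (4).

**Imperfect veto.** We now treat $\epsilon$ as an unknown function of direction and use the two samples together. The lost photon in the electron sample typically carries 90% or more of the beam energy. We assume that it has the same inefficiency as a beam-energy photon in the same direction.

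The full monophoton line contains $1.5\times10^{11}\epsilon$ events. It measures $\epsilon+\rho\sin^2\theta$ with a statistical error that is negligible here. If this measurement is used to predict $B^e_{\rm lost}$, Eq. (18) shows that at most a fraction $1/r$ of the electron signal is absorbed into the prediction. The remaining excess is at least

$$S_e\,(1-1/r)\simeq90\,\hat g^2.\tag{23}$$

For $\epsilon=10^{-5}$ the background is $790+310=1100$ events, and $\Lambda=4$ requires an excess of 68. For $\epsilon=10^{-6}$ these numbers are 390 and 41. Hence

$$g\simeq9\times10^{-5}\ \text{GeV}^{-1}\quad(\epsilon=10^{-5}),\qquad g\simeq7\times10^{-5}\ \text{GeV}^{-1}\quad(\epsilon=10^{-6}).\tag{24}$$

Eq. (24) is a statistical reach. To attain it, an experiment must normalize the $\tau$ tail at $\hat y>y_\tau$ and know the QED ratio of the two samples to better than 4%, which requires higher-order corrections. At $\epsilon=10^{-5}$, a 10% error on this ratio would give $1.4\times10^{-4}\ \text{GeV}^{-1}$. If radiative tails instead halved the purity, the limit would be $1.2\times10^{-4}\ \text{GeV}^{-1}$. Both remain well below the uncalibrated monophoton bound.

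## VI. Discussion

Under the assumptions of Ref. [2], a single photon at the endpoint probes smaller couplings than any selection with two detected leptons, for $m_a\lesssim1$ GeV. At the resonant freeze-out target quoted there, $g\simeq10^{-5}\ \text{GeV}^{-1}$, a light ALP would give 200 events over fewer than four background events. When photons can be lost, the electron tag is about four times purer than the purest monophoton selection. Comparing the two tags then separates an ALP from a detector inefficiency.

These gains have three limitations.

1. We claim no improvement above $m_a\simeq1$ GeV.
2. The perfect veto is far from present performance. Our photon selection stays below Eq. (4) only for $\epsilon\lesssim3\times10^{-10}$, although Eq. (4) itself allows for no lost photons.
3. Eq. (24) improves on Eq. (19) only if $\Delta\gtrsim3\%$ at $\epsilon=10^{-5}$, or $\Delta\gtrsim17\%$ at $\epsilon=10^{-6}$. If other control samples fixed $\epsilon$ exactly, counting the ordinary monophoton line would give $1.4\times10^{-5}(\epsilon/10^{-6})^{1/4}\ \text{GeV}^{-1}$, and we do not improve on that.

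The natural next step is a detector-level study of the electron tag. Since the unseen lepton has energy at least $y\sqrt s/2$, a track veto efficient down to 60 MeV would remove the soft-lepton part of its background, up to resolution effects.

## Appendix A: Extra information on the backgrounds

### 1. Photons from $\tau$ decays

Near the endpoint, each source has $n(x)\lesssim\lambda(1-\zeta-x)$. In Eq. (14) this corresponds to $c=\lambda/6$ and $k=3$.

For $\tau\to e\nu\bar\nu\gamma$, we fold the Michel spectrum with the collinear splitting function. At leading logarithm this gives $\zeta=0$ and $\lambda=\mathcal B_e(\alpha/\pi)\ln(m_\tau^2/m_e^2)=0.0067$.

For $\tau\to\pi\pi^0\nu$, let $m_h$ be the dipion mass, $\xi=m_h^2/m_\tau^2$ and $v=(1-4m_\pi^2/m_h^2)^{1/2}$. Let $\psi$ be the angle between the charged pion and the neutrino in the dipion frame. Dropping a CKM and electroweak factor close to one, the standard distribution is

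$$\frac{d\mathcal B}{d\xi\,d\cos\psi}=\frac34\,\mathcal B_e\,(1-\xi)^2v^3|F_\pi|^2\left(\cos^2\psi+\xi\sin^2\psi\right).\tag{A1}$$

Each of the two photons has a flat spectrum ending at $x\simeq1-m_{\pi\nu}^2/m_\tau^2$. The ratio $m_{\pi\nu}^2/m_\tau^2$ is linear in $\cos\psi$, spans an interval of length $v(1-\xi)$, and is at least $m_\pi^2/m_h^2$. The last bracket of Eq. (A1) is at most one, so

$$\lambda\le3\mathcal B_e\int d\xi\,(1-\xi)|F_\pi|^2,\qquad\zeta\ge m_\pi^2/m_h^2.\tag{A2}$$

Above 0.9 GeV we replace the measured form factor [12] by the rounded envelope in Table III. Below 0.9 GeV, Eq. (A1) gives a slope of $6/[v(1-\xi)(1+2\xi)]\simeq6$ per unit branching ratio, and we assign this range the whole branching ratio of 0.255. In each range we use the smallest $\zeta$.

| Source | Envelope of $\lvert F_\pi\rvert^2$ | $\lambda$ | $\zeta$ | $B_\tau/P$ |
|---|---|---|---|---|
| $e\nu\bar\nu\gamma$ | – | 0.0067 | 0 | 0.80 |
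| $m_h<0.9$ GeV | – | 1.5 | 0.0241 | 0.27 |
| 0.9–1.0 GeV | 10 | 0.23 | 0.0195 | 0.17 |
| 1.0–1.2 GeV | 4 | 0.18 | 0.0135 | 0.75 |
| 1.2–1.4 GeV | 2 | 0.081 | 0.0099 | 0.88 |
| above 1.4 GeV | 0.6 | 0.023 | 0.0062 | 0.65 |

**Table III.** Contributions to Eq. (15) for the photon tag, with $f=0.70$ and $y_c=0$.

The sum is $3.5\,P$. We neglect the other radiative modes, which lack the large electron logarithm. We also neglect modes with more or heavier hadrons, which have $\zeta\ge4m_\pi^2/m_\tau^2$ and smaller rates near the endpoint.

To bound $P$, choose one charged daughter of the other $\tau$, and first take that $\tau$ to be unpolarized. The daughter must be in a cone or soft.

- **In a cone.** If the $\tau$ direction were isotropic, the daughter direction would be too. Within our angular range the $\tau$ density is at most 1.33 times its mean. The probability is therefore at most $1.33\,(1-\cos22^\circ)/\cos40^\circ=0.126$.
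- **A soft lepton.** Neglecting its mass, the Michel spectrum gives a density in $1-\delta$ of at most $\frac53(1+\beta)/2\beta$. The soft region is $1-\delta<0.0487$, so the probability is at most 0.084.
- **A soft pion.** Let $\gamma_\tau=\sqrt s/2m_\tau$. Maximizing over the rest-frame energy of the pion gives at most $\frac12\left[1-(\gamma_\tau^2-E_{\min}^2/m_\pi^2)^{1/2}/\beta\gamma_\tau\right]=0.076$.

Spin correlations multiply the joint decay distribution by at most two. Thus $P\le2(0.126+0.084)=0.42$, and $B_\tau^\gamma\lesssim1.5$.

### 2. Lost photons in the electron tag

Consider $e^-(p_1)\,e^+(p_2)\to e^-(p_3)\,e^+(p_4)\,\gamma(k)$, with $p_3$ the tag. In units of $s$, define

$$q=2p_1\!\cdot\! p_3,\quad q'=2p_2\!\cdot\! p_4,\quad s'=2p_3\!\cdot\! p_4,\quad U=2p_1\!\cdot\! p_4,\quad U'=2p_2\!\cdot\! p_3,\quad k_i=2p_i\!\cdot\! k.$$

The complete spin-averaged tree-level result for massless leptons is [13]

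$$\overline{|\mathcal M|^2}=\frac{e^6W}{s}\,\frac{s'(1+s'^2)+qq'(q^2+q'^2)+UU'(U^2+U'^2)}{s'qq'},\tag{A3}$$

$$\frac W4=\frac1{k_1k_2}+\frac{s'}{k_3k_4}+\frac q{k_1k_3}+\frac{q'}{k_2k_4}-\frac U{k_1k_4}-\frac{U'}{k_2k_3}.$$

The cross section is $d\sigma=\overline{|\mathcal M|^2}\,dy\,dq\,(d\Omega/4\pi)/256\pi^3$. Here $\Omega$ is the positron direction in the rest frame of the missing system.

Momentum conservation gives $k_4=y$ and $U+q'=s'+y=z$, where $z$ is the positron energy fraction. Write $\bar q=1-q$ and $d=q/\bar q$. At leading order in $z$ one has $k_1=U'=\bar q$, $k_2=q$ and $k_3=1$. Therefore

$$W=\frac{4}{\bar q\,y}\left(y+\frac{q'}q-q\,s'\right).$$

In the missing-system frame, $p_1$, $p_2$ and $p_3$ are coplanar and nearly parallel. We describe the positron direction by a complex small-angle coordinate $\omega$, with $p_3$ at $\omega=0$ and $p_2$ at $\omega=1$. Then

$$s'=\frac yd|\omega|^2,\qquad q'=y\bar q\,|\omega-1|^2,\qquad U=\frac{y\bar q}{d}|\omega+d|^2,\qquad\frac{d\Omega}{4\pi}=\frac yd\,\frac{\mathrm d^2\omega}{\pi}.$$

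Substitution gives $W=4|\omega-1-d|^2/d$. Its zero is a planar radiation zero of the kind discussed in Ref. [14]. For one tag charge, the lost-photon rate becomes

$$\frac{d\sigma}{dy\,dq}=\epsilon\,\frac{\alpha^3}{s}\,\frac{\bar q}{q^3}\,J,\qquad J=\int\frac{\mathrm d^2\omega}{\pi}\left|1-\frac d{\omega-1}\right|^2H,\tag{A4}$$

$$H=1+q^4\left|1-\frac1\omega\right|^2+\bar q^{\,4}\left|1+\frac d\omega\right|^2.$$

In the same limit, Eq. (9) gives $\alpha^2g^2(1+\bar q^2)L/32\pi q^2$ per charge. Hence

$$r=\frac{4d\,(1+\bar q^2)L}{J}.\tag{A5}$$

The integral $J$ runs over the region where the positron is unseen, which is the union of two disks. Adding their contributions gives an upper bound on $J$.

**Soft positron.** With $z_s=2E_{\min}/\sqrt s$, this region is $|\omega|^2<R^2=d\,(z_s-y)/y$. In our window $R<1$, and the disk contains the cone around the electron beam. The integrand can be written as

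$$\left|1-\frac d{\omega-1}\right|^2+q^4\left|1-\frac1{\bar q\,\omega}\right|^2+\left|\bar q^2+\frac q\omega-\frac q{\omega-1}\right|^2.$$

We expand in powers of $\omega$, which are orthogonal on the disk, and obtain

$$J_{\rm soft}=R^2\left(1+2d+q^4+\bar q^4+2q\bar q^2\right)-d^2(1+\bar q^2)\ln(1-R^2)+d^2(q^2+\bar q^2)L'.\tag{A6}$$

The logarithm $L'=\ln[s\,y(z_s-y)/m_e^2]$ arises because the electron mass cuts off the pole at $\omega=0$.

**Positron in its own beam cone.** This region is $|\omega-1|<\kappa|\omega+d|$, with $\kappa=\tan(\theta_{\min}/2)/\tan(\theta/2)$. It is a disk of radius $R_c=\kappa(1+d)/(1-\kappa^2)$ centered at $1+\kappa R_c$.

On this disk $\mathrm{Re}\,\omega\ge(1-\kappa d)/(1+\kappa)>1/2$, which bounds $H$. The integrals of $1$, $(\omega-1)^{-1}$ and $|\omega-1|^{-2}$ are $R_c^2$, $\kappa R_c$ and $L$. In the last one we drop a small positive constant that also occurs in the signal, which can only lower $r$. Thus

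$$J_{\rm cone}\le\left[1+q^4+\frac{\bar q^2}{(1-\kappa d)^2}\right]\left[R_c^2-2d\kappa R_c+d^2L\right].\tag{A7}$$

Eqs. (A5)–(A7) give Table II. For example, $\theta=40^\circ$ and $y=0.016$ give $d=0.130$, $L=12.6$, $J_{\rm soft}=0.70$ and $J_{\rm cone}\le1.54$, so $r\ge5.2$.

Resolution mainly affects the term of Eq. (A6) proportional to $z_s/y$. To estimate the effect, we integrate $dy/y$ against the Gaussian acceptance of the window, down to the cutoff $y\sim m_e^2/sz_s$. This gives about 0.67 in place of $0.008/0.016=0.5$, and lowers the purity to $r\simeq4.7$ at both ends of the angular range.
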